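\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\cE{\mathcal E}\def\cH{\mathcal H}\def\cC{\mathcal C}\def\cR{\mathcal R}
\def\Cl{\mathrm{Cl}}\def\Av{\mathrm{Av}}
\DeclareMathOperator{\diam}{diam}
\begin{document}
\title{Nearest-particle systems near the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We consider Spitzer's reversible nearest-particle system on $\Z$, started from one particle. Its birth rates are built from an intensity $\lambda$ and a probability distribution $\psi$ on the positive integers. Griffeath and Liggett showed in 1982 that the survival probability $\sigma(\lambda)$ is positive exactly when $\lambda>1$, and that it has order $\lambda-1$ as $\lambda\downarrow1$ if $\psi$ has a finite second moment. Without this assumption they obtained a linear lower bound and a logarithmic upper bound. We prove that a finite first moment suffices for linear behaviour. When $\psi$ is non-increasing, and in particular for every attractive system, it is also necessary. For regularly varying tails of index $\alpha\in(0,1)$ we show that $\sigma(\lambda)\ge c(\lambda-1)^{1-\delta}$ for some $\delta>0$, so the critical exponent is not universal. Finally, the logarithmic bound is never sharp: there are absolute constants $C,\gamma>0$ such that $\sigma(\lambda)\le C(\lambda-1)^\gamma$ for every $\psi$.

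\section{Introduction}
\subsection{Motivation: a reversible counterpart of the contact process}
In a nearest-particle system, particles on $\Z$ die at rate one and are born at a rate that depends on the distances to the nearest particles on either side. These systems were introduced by \citet{Spitzer}, and the contact process is the best known example. The reversible ones form an infinite-dimensional family whose critical value is known exactly. They are therefore a natural setting in which to ask how much the critical behaviour of a growth model depends on its rates.

Fix $\lambda>0$ and a strictly positive probability mass function $\psi$ on $\{1,2,\dots\}$, with mean $\mu=\sum_g g\psi(g)\le\infty$. The state of the system is a finite set $A\subset\Z$, and the transitions are as follows.
\begin{itemize}
\item \textbf{Deaths.} Each point of $A$ is removed at rate $1$.
\item \textbf{Births inside.} A vacant site whose nearest particles are at distances $l$ and $r$, to its left and right, becomes occupied at rate $\lambda\psi(l)\psi(r)/\psi(l+r)$.
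\item \textbf{Births outside.} The sites $\min A-g$ and $\max A+g$ each become occupied at rate $\lambda\psi(g)$.
\end{itemize}
The empty set is absorbing. Let $\sigma(\lambda)$ be the probability that the system started from $\{0\}$ never reaches it. We define this through the jump chain, so explosion plays no role.

\citet{GL} proved that $\sigma(\lambda)=0$ for $\lambda\le1$ and that
\begin{equation}\label{eq:GL}
\frac{\lambda-1}{\lambda}\ \le\ \sigma(\lambda)\ \le\ \Big|\lambda\log\frac{\lambda-1}{\lambda}\Big|^{-1},\qquad\lambda>1.
\end{equation}
If $\sum_g g^2\psi(g)<\infty$, the lower bound has the right order as $\lambda\downarrow1$; see also \citet[Section VII.1]{Liggett85} and the survey \citep{Liggett86}. \citet{Liggett87} improved the bounds and developed methods for comparing systems with the same critical value.

The gap in \eqref{eq:GL} raises three questions. For which $\psi$ is the behaviour linear? Can the critical exponent differ from $1$? Can the decay be slower than every power? To our knowledge these questions have remained open. We answer the first for all attractive systems, and the other two in general.

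\subsection{Linear behaviour under a first moment}
\begin{theorem}\label{thm:finite}
If $\mu<\infty$, there is a constant $C_\psi$ such that
\[
\frac{\lambda-1}{\lambda}\le\sigma(\lambda)\le C_\psi(\lambda-1)\qquad\text{for all }\lambda>1.
\]
\end{theorem}
No regularity of $\psi$ is assumed. The second moment appears in the classical argument because the size of a configuration is measured by its diameter, which increases by $g$ when a particle is born outside at distance $g$. Such a particle usually dies before its descendants rejoin the others. We replace the diameter by an effective length that discounts outlying clusters on all scales at once.

\subsection{The case of infinite mean}
\begin{theorem}\label{thm:infinite}
\begin{enumerate}
\item If $\psi$ is non-increasing and $\mu=\infty$, then $\sigma(\lambda)/(\lambda-1)\to\infty$ as $\lambda\downarrow1$.
\item If $\psi$ is regularly varying with index $-1-\alpha$, where $0<\alpha<1$, there are $c,\delta>0$ such that $\sigma(\lambda)\ge c(\lambda-1)^{1-\delta}$ for $1<\lambda\le2$.
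\end{enumerate}
\end{theorem}
The lower bound in \eqref{eq:GL} only uses growth at one end of the configuration. When the mean is infinite, a typical configuration has long gaps on many scales. Each of them offers another place to grow, and this is the source of the gain.

\begin{rem}
A system is \emph{attractive} if adding particles never lowers the birth rate at a site that remains vacant. Comparing a birth inside with a birth outside shows that $\psi$ is then non-increasing. Hence, for attractive systems,
\[
\sigma(\lambda)\asymp\lambda-1\ \text{ as }\lambda\downarrow1\quad\Longleftrightarrow\quad\mu<\infty.
\]
The same condition determines whether there is a stationary renewal process with gap law $\psi$, which is the equilibrium of the infinite system at $\lambda=1$ \citep[Section VII.4]{Liggett85}.
\end{rem}

\subsection{A universal power bound}
\begin{theorem}\label{thm:power}
There are absolute constants $C,\gamma>0$ such that $\sigma(\lambda)\le C(\lambda-1)^\gamma$ for every $\psi$ and every $\lambda>1$.
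\end{theorem}
For the attractive family $\psi(g)\propto g^{-1-\alpha}$, the three theorems give the following picture. The behaviour is linear if and only if $\alpha>1$, whereas the second moment condition requires $\alpha>2$. For $\alpha<1$,
\[
0<\liminf_{\lambda\downarrow1}\frac{\log\sigma(\lambda)}{\log(\lambda-1)}\le\limsup_{\lambda\downarrow1}\frac{\log\sigma(\lambda)}{\log(\lambda-1)}<1.
\]
We do not prove that these two limits coincide, and we do not compute them. Nor do we prove that $\sigma(\lambda)/(\lambda-1)$ converges when $\mu<\infty$.

\subsection{Related work}
The system at $\lambda=1$ has been studied under moment or regularity assumptions by \citet{Liggett91}, \citet{Schinazi} and \citet{Mountford}. \citet{Puha} showed that a reversible growth model on the binary tree has a survival probability that decays faster than quadratically. On $\Z$, the deviation from linearity goes in the opposite direction.

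Our starting point is the electrical network of \citet{GL}. The closing operation of Section~\ref{sec:finite} comes from mathematical morphology \citep{Matheron}. Deleting isolated defects scale by scale is an idea of \citet{Gacs}, and our linked sets are close to the cumulative merging of \citet{MS}. Section~\ref{sec:infinite} uses the standard method of random paths \citep{LP} and renewal estimates of \citet{Erickson}. The logarithmic cutoff in Section~\ref{sec:power} is the one behind the upper bound in \eqref{eq:GL}; we apply it repeatedly, to blocks instead of particles.

\subsection{Outline}
Section~\ref{sec:network} describes the network. Theorems \ref{thm:finite}, \ref{thm:infinite} and \ref{thm:power} are proved in Sections \ref{sec:finite}, \ref{sec:infinite} and \ref{sec:power}, which are independent of one another. Constants $c,C$ without a subscript are absolute unless stated otherwise, and may change from line to line.

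\section{The electrical network}\label{sec:network}
\subsection{Variational principles}
We identify sets that are translates of each other, and sums over $A$ run over these classes. If the successive gaps of $A\ne\emptyset$ are $g_1,\dots,g_k$, where $k=|A|-1$, we put
\[
\ell(A)=\sum_i g_i,\qquad\pi(A)=\prod_i\psi(g_i).
\]
For each $k$, the restriction of $\pi$ to sets with $k$ gaps is the law of $k$ independent gaps.

An \emph{edge} is a pair $e=(A,x)$ with $x\in A$, again up to translation. It joins $A$ to $A\setminus x$. Write $|e|=|A|$ and $\pi(e)=\pi(A)$, and give $e$ the conductance $\lambda^{|e|-1}\pi(e)$. By detailed balance, the jump chain is the random walk on this network, stopped at $\emptyset$. The only edge at $\emptyset$ has conductance $1$. Set
\[
\cE_\lambda(h)=\sum_{A\neq\emptyset}\lambda^{|A|-1}\pi(A)\sum_{x\in A}\big(h(A)-h(A\setminus x)\big)^2 .
\]
The Dirichlet principle \citep[Section II.6]{Liggett85} says that $\sigma(\lambda)$ is the infimum of $\cE_\lambda(h)$ over finitely supported $h$ with $h(\emptyset)=1$. For each $n$, the edges with $|e|\le n$ have finite total conductance. By dominated convergence,
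\begin{equation}\label{eq:D}
\sigma(\lambda)=\inf\{\cE_\lambda(h):\ h\text{ bounded},\ h(\emptyset)=1,\ h(A)=0\text{ for }|A|\text{ large}\}.
\end{equation}

Now consider a random infinite path from $\emptyset$ that adds one point at each step, and let $\theta(e)$ be the probability that it uses $e$. For $h$ as in \eqref{eq:D}, the increments of $h$ along the path sum to $-1$. Taking expectations and applying Cauchy--Schwarz gives Thomson's bound
\begin{equation}\label{eq:T}
\frac1{\sigma(\lambda)}\le\sum_e\frac{\theta(e)^2}{\lambda^{|e|-1}\pi(e)}.
\end{equation}

\subsection{The renewal function}
Let $\cR\subset\{0,1,\dots\}$ be the renewal set that starts at $0$ and has gap law $\psi$. Define
\[
U(t)=\E\,|\cR\cap[0,t]|=\sum_{\ell(A)\le t}\pi(A),\qquad m(t)=\sum_g\min(g,t)\psi(g).
\]
The function $U$ is non-decreasing and subadditive. The following facts are due to \citet{Erickson}; we include the short proof.

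\begin{lemma}\label{lem:renewal}
For $t>0$ we have $t\le U(t)m(t)\le2t$. If $\mu=\infty$, then $\sum_g\psi(g)U(g)=\infty$.
\end{lemma}
\begin{proof}
Truncate the gaps at $t$ and add them up until $\cR$ first exceeds $t$. The sum lies in $[t,2t]$, and by Wald's identity its mean is $U(t)m(t)$.

Since $m$ is increasing and concave, $\min(g,t)/m(t)\le g/m(g)\le U(g)$. Also $\sum_g\psi(g)\min(g,t)/m(t)=1$. If $\mu=\infty$, each term of this sum tends to $0$ as $t\to\infty$. By dominated convergence, $\sum_g\psi(g)U(g)$ cannot be finite.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}
The theorem follows from the existence of a length that is large and yet insensitive to most particles.

\begin{prop}\label{prop:H}
If $\mu<\infty$, there is a translation invariant function $H$ with $H(\emptyset)=0$ and $H(A)\ge|A|$ such that
\[
\sup_{n\ge1}\ \sum_{|A|=n}\pi(A)\sum_{x\in A}\big(H(A)-H(A\setminus x)\big)^2<\infty .
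\]
\end{prop}

The idea is to turn $A$ into a profile with values in $[0,1]$, and then to fill its valleys and blur it on larger and larger scales. In the bulk the profile saturates at $1$, which erases the influence of individual particles. Near a clean boundary the operations preserve mass. The influence of a particle is therefore amplified only on the scales of certain exceptional gaps, and a Peierls argument shows that there are few of these. The proof has four steps.

\medskip\noindent\textbf{Step 1. The effective length.}
Fix an integer $L\ge1$, to be chosen in Step 4, and put $r_j=10^jL$. For $f:\R\to[0,1]$ define
\[
\Cl_jf(y)=\inf_{W\ni y}\ \sup_Wf,\qquad\Av_jf(y)=\frac1{2r_j}\int_{y-r_j}^{y+r_j}f,
\]
where $W$ ranges over the closed intervals of length $8r_j$, which we call windows. Both operators preserve order and do not increase distances in the supremum norm. Moreover $\Cl_jf\ge f$, and $\Av_j$ preserves integrals. Set
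\[
f_0^A=\mathbf 1_{A+[-L,L]},\qquad f_{j+1}^A=\Av_j\Cl_jf_j^A .
\]
The operator $\Cl_j$ has range $8r_j$, and $r_j+8r_j+r_j=r_{j+1}$. By induction,
\begin{equation}\label{eq:local}
f_j^A(y)\text{ depends only on }A\cap[y-r_j,y+r_j],\text{ and is $0$ if this set is empty.}
\end{equation}
Call $f$ \emph{unimodal} if $f(y_2)\ge\min(f(y_1),f(y_3))$ whenever $y_1<y_2<y_3$.

\begin{lemma}\label{lem:uni}
(i) If $f$ is unimodal, then $\Cl_jf=f$ and $\Av_jf$ is unimodal.
(ii) If $f$ is constant on each side of an interval shorter than $8r_j$, then $\Cl_jf$ is unimodal.
\end{lemma}
\begin{proof}
(i) For each $y$ we have $f\le f(y)$ on one of the two sides of $y$, so $\Cl_jf(y)=f(y)$. The second claim is a special case of \citet{Ibragimov}. Indeed, the derivative of $\Av_jf$ has almost everywhere the sign of $f(y+r_j)-f(y-r_j)$. If this difference is negative at $y$, then $f$ is non-increasing on $[y+r_j,\infty)$ and is at least $f(y+r_j)$ on $[y-r_j,y+r_j]$. The difference is therefore non-positive at all later points.

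(ii) Let $y_1<y_2<y_3$. A window $W\ni y_2$ meets one of the two half-lines on which $f$ is constant. If it meets the right one, then $f\le\sup_Wf$ on $[y_2,\infty)$, and so $\Cl_jf(y_3)\le\sup_Wf$. If it meets the left one, the same holds for $y_1$. Take the infimum over $W$.
\end{proof}

The sequence $\int f_j^A$ is non-decreasing and starts above $|A|$. By \eqref{eq:local} and Lemma~\ref{lem:uni}, it is eventually constant. We define $H(A)$ to be its limit.

\medskip\noindent\textbf{Step 2. Holes.}
Fix $A\neq\emptyset$. Its \emph{holes} are the two half-lines $(-\infty,\min A]$ and $[\max A,\infty)$, together with the closed intervals of length greater than $L$ between consecutive points of $A$. Let $\cH_0$ be the family of all holes.

Given $\cH_j$, join two of its holes if their distance is at most $250r_j$, and call the connected components \emph{$j$-clusters}. Each is a run of consecutive holes of $\cH_j$. We obtain $\cH_{j+1}$ by deleting the $j$-clusters of diameter at most $r_j$. A hole is \emph{persistent} if it is never deleted. Let $N=N(A)$ be the number of bounded persistent holes.

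\begin{lemma}\label{lem:one}
Let $x\in A$ and $B\in\{A,A\setminus x\}$. Then $f_j^B=1$ at every point whose distance from all holes of $\cH_j$ exceeds $r_j$.
\end{lemma}
\begin{proof}
A point outside the holes lies in a gap of length at most $L$, and at least one endpoint of this gap belongs to $B$. This proves the case $j=0$.

Assume the claim for $j$, and let $I$ be the convex hull of a cluster deleted at step $j$. Then $|I|\le r_j$, and $f_j^B=1$ at the points whose distance from $I$ lies in $(r_j,249r_j]$. Every window that comes within $r_j$ of $I$ contains such a point. Thus $\Cl_jf_j^B=1$ within $r_j$ of $I$. It follows that $\Cl_jf_j^B=1$ at distance more than $r_j$ from $\cH_{j+1}$, and that $f_{j+1}^B=1$ at distance more than $2r_j$ from $\cH_{j+1}$.
\end{proof}

\noindent\textbf{Step 3. The influence of one particle.}
\begin{lemma}\label{lem:influence}
With $\zeta=2\cdot90^{12}$, we have $\sum_{x\in A}(H(A)-H(A\setminus x))^2\le C_L\,\zeta^{N}$.
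\end{lemma}
\begin{proof}
Fix $x\in A$. Put $\delta_j=f_j^A-f_j^{A\setminus x}\ge0$ and $\Delta_j=\int\delta_j$, so that $\Delta_j\to H(A)-H(A\setminus x)$. By \eqref{eq:local}, $\delta_j$ is supported within $r_j$ of $x$. After applying $\Cl_j$ to both profiles, their difference is supported within $9r_j$ of $x$. Hence $\Delta_{j+1}\le18r_j\|\delta_j\|_\infty$. For $j\ge1$, the preceding averaging gives $\|\delta_j\|_\infty\le\Delta_j/(2r_{j-1})$. Therefore
\begin{equation}\label{eq:growth}
\Delta_1\le18L,\qquad\Delta_{j+1}\le90\Delta_j\quad(j\ge1).
\end{equation}

Suppose that $H(A)\neq H(A\setminus x)$. Then no $\delta_j$ vanishes identically, so by Lemma~\ref{lem:one} the point $x$ is within $2r_j$ of $\cH_j$ for every $j$. Choose a hole $G$ within $2L$ of $x$. If $G$ were deleted at step $j$, the distance from $x$ to $\cH_{j+1}$ would exceed $248r_j>2r_{j+1}$. So $G$ is persistent. As $x$ is not interior to a hole, it lies within $2L$ of an endpoint of $G$. There are at most $(2N+2)(4L+1)$ such points $x$.

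Call $j$ \emph{quiet} if no hole of $\cH_j$ has an endpoint whose distance from $x$ lies in $(r_j,200r_j]$. We claim that $\Delta_{j+2}=\Delta_{j+1}$ for quiet $j$. The interval $(x+r_j,x+200r_j]$ is either interior to a hole or disjoint from all holes of $\cH_j$. Let $B\in\{A,A\setminus x\}$. By \eqref{eq:local} in the first case and Lemma~\ref{lem:one} in the second, $f_j^B$ is constant on $(x+2r_j,x+199r_j)$. The same holds on the left of $x$. By Lemma~\ref{lem:uni}, $f_{j+1}^B$ agrees with a unimodal function at distance less than $190r_j$ from $x$. Consequently $\Cl_{j+1}f_{j+1}^B=f_{j+1}^B$ at distance less than $110r_j$ from $x$. This region contains all points within $9r_{j+1}$ of $x$, which proves the claim.

If $j$ is not quiet, the hole responsible is within $202r_j$ of $G$. It then shares a cluster with $G$ at all steps from $j$ on, so it is persistent. Each endpoint of a persistent hole is responsible for at most three values of $j$. Thus at most $6N+6$ indices are not quiet, and \eqref{eq:growth} gives
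\[
0\le H(A)-H(A\setminus x)\le18L\cdot90^{6N+6}.
\]
Squaring, summing over $x$ and using $N+1\le2^N$ proves the lemma.
\end{proof}

\noindent\textbf{Step 4. Counting persistent holes.}
This is the only step that uses $\mu<\infty$.

\begin{lemma}\label{lem:peierls}
If $L$ is large enough, then $\sum_{|A|=n}\pi(A)\zeta^{N(A)}\le4$ for all $n\ge1$.
\end{lemma}
\begin{proof}
Put $\kappa=2500$. We define \emph{linked} sets of bounded holes recursively. A single bounded hole is linked. The union of two linked sets is linked if one lies to the left of the other and their distance is at most $\kappa$ times the smaller of their diameters.

The \emph{$j$-pieces} are the holes if $j=0$, and the undeleted $(j-1)$-clusters if $j\ge1$. Each has diameter greater than $r_j/10$. A $j$-cluster is a run of $j$-pieces at successive distances at most $250r_j=\kappa r_j/10$. By induction on $j$, every bounded cluster is linked.

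For a bounded persistent hole $G$, let $j(G)$ be the first step at which its cluster contains a half-line, and let $\cC(G)$ be the $j(G)$-piece containing $G$. All holes of a cluster containing a half-line are persistent. The sets $\cC(G)$ are therefore linked, and they partition the bounded persistent holes into runs. Say that $\cC(G)$ is of \emph{left type} if its $j(G)$-cluster contains the left half-line, and of \emph{right type} otherwise.

The pieces of left type precede the others. Indeed, if a piece of right type preceded one of left type, each would lie in the other's cluster, since clusters are runs. Their indices $j(G)$, and hence their types, would then coincide. Moreover, a piece $\cC$ of left type is within $\kappa\diam\cC$ of the preceding persistent hole. A piece of right type is within $\kappa\diam\cC$ of the following one.

We encode linked sets by \emph{patterns}. A pattern $P$ prescribes the lengths of some of the gaps in a run of consecutive gaps, and has a weight $w(P)$ and a size $d(P)$.
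\begin{itemize}
\item For each $g>L$ there is a pattern made of one gap of length $g$, with $w=\zeta\psi(g)$ and $d=g$.
\item Given patterns $P_1,P_2$ of sizes $d_1,d_2$ and an integer $0\le s\le\kappa\min(d_1,d_2)$, there is a pattern made of $P_1$, then $s$ unspecified gaps, then $P_2$. Its weight is $w(P_1)w(P_2)$ and its size is $d_1+d_2+\kappa\min(d_1,d_2)$.
\end{itemize}
Since gaps have length at least $1$, every linked set matches a pattern whose size is at least its diameter.

Let $\Phi_i$ be the sum of $w(P)d(P)$ over the patterns of recursion depth at most $i$, and let $\eta=\Phi_0=\zeta\sum_{g>L}g\psi(g)$. In the second construction there are at most $(\kappa+1)\min(d_1,d_2)$ choices of $s$, and the size is at most $(\kappa+2)\max(d_1,d_2)$. Hence
\[
\Phi_{i+1}\le\eta+(\kappa+1)(\kappa+2)\Phi_i^2 .
\]
Choose $L$ so large that $4(\kappa+1)(\kappa+2)\eta\le1$. By induction, $\Phi:=\sup_i\Phi_i\le2\eta$, and so $(\kappa+1)\Phi\le1/2$.

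The bounded persistent holes of $A$ are now described by two lists of patterns, one read from each end of $A$. In each list, a pattern $P$ is preceded by at most $\kappa d(P)$ unspecified gaps, whose number we record. The two lists prescribe $N$ distinct gaps. For fixed lists, $\zeta^N$ times the probability of matching them is the product of their weights. Summing over all lists gives
\[
\sum_{|A|=n}\pi(A)\zeta^{N(A)}\le\Big(\sum_{i\ge0}\big((\kappa+1)\Phi\big)^i\Big)^2\le4 .\qedhere
\]
\end{proof}

Lemmas \ref{lem:influence} and \ref{lem:peierls} prove Proposition~\ref{prop:H}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The lower bound is \eqref{eq:GL}. For the upper bound we may assume $\lambda\le2$. Let $n=\lceil1/(\lambda-1)\rceil$ and $h=(1-H/n)^+$. This function vanishes on sets with at least $n$ points, so only edges with $|e|\le n$ contribute to $\cE_\lambda(h)$. By \eqref{eq:D} and Proposition~\ref{prop:H}, $\sigma(\lambda)\le C_\psi\lambda^n/n\le2eC_\psi(\lambda-1)$.
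\end{proof}

\section{Proof of Theorem \ref{thm:infinite}}\label{sec:infinite}
We apply \eqref{eq:T} to paths that reveal $\cR$ in a well chosen order. On reaching a long gap, the path occasionally jumps some way past it and fills in the skipped points from right to left. If there are long gaps on many scales, most points are added in this way even when such jumps are rare. The path is then spread over many more edges than the path that proceeds from left to right.

\subsection{Growth rules and cells}
In this section we normalise $\min A=0$ unless the set is a part of a larger one. A \emph{growth rule} assigns to each $A\neq\emptyset$ a random ordering of its points that begins with the leftmost one. Adding the points in this order gives a path from $\emptyset$ to $A$. Define
\[
\theta_t(e)=\sum_{\ell(A)\le t}\pi(A)\,\P(\text{the path to $A$ uses }e),\qquad
\rho(t)=\frac1{U(t)^3}\inf\sum_e\frac{\theta_t(e)^2}{\pi(e)},
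\]
where the infimum is over growth rules. For the left-to-right rule, $\theta_t(A,\max A)=\pi(A)U(t-\ell(A))$, so $\rho(t)\le1$. The edge at $\emptyset$ shows that $\rho(t)>0$.

Fix an integer $L\ge1$ and write $U=U(L)$. Choose a rule, called the \emph{base rule}, for which $\vartheta=\theta_{2L}$ satisfies
\begin{equation}\label{eq:base}
\sum_e\frac{\vartheta(e)^2}{\pi(e)}\le2\rho(2L)U(2L)^3\le16\rho(2L)U^3 .
\end{equation}
The mirror image of the base rule begins with the rightmost point. Its flow $\tilde\vartheta$ satisfies the same bound.

We divide a set into \emph{cells} from left to right. A cell that starts at $y$ consists of the points of the set in $[y,y+T]$, where $T$ is a fresh uniform variable on $[L,2L)$. The next cell starts at the next point of the set. For a finite set $P$, let $s(P)$ be the probability that $\max P$ starts a cell. This is unchanged if points are added to the right of $P$. Put $b(g)=\min(g/L,1)$. We use the following facts.
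\begin{itemize}
\item[(C1)] Given its starting point, a cell ends at a specified point followed by a gap $g$ with probability at most $b(g)$. By Lemma~\ref{lem:renewal}, $\sum_g\psi(g)b(g)\le2/U$.
\item[(C2)] An interval of length $2L$ contains at most two starting points of cells.
\item[(C3)] The cells of $\cR$, each taken with its following gap, are i.i.d. The number $X$ of points in a cell satisfies $\E X\ge U$ and $\E X^2\le2U(2L)^2\le8U^2$.
\item[(C4)] For $a\ge2L$ we have $\sum_{\ell(P)\le a}\pi(P)s(P)\le2U(a)/U$.
\end{itemize}
The sum in (C4) is the mean number of cells of $\cR$ that start in $[0,a]$. These cells lie in $[0,2a]$, so the bound follows from (C3) and Wald's identity.

For $e=(A,x)$ and $y\in A$ with $y\le x$, put $P_y=A\cap[0,y]$ and $e_y=(A\cap[y,\infty),x)$. Then $\pi(e)=\pi(P_y)\pi(e_y)$, and $\vartheta(e_y)=0$ unless $y\ge\max A-2L$. If $0\le s_0\le s$, Cauchy--Schwarz and (C2) give
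\begin{equation}\label{eq:CS}
\frac1{\pi(e)}\Big(\sum_y\pi(P_y)s_0(P_y)\vartheta(e_y)\Big)^2\le2\sum_y\pi(P_y)s_0(P_y)\frac{\vartheta(e_y)^2}{\pi(e_y)} .
\end{equation}
The pair $(P_y,e_y)$ determines $(e,y)$.

\begin{prop}\label{prop:convert}
For $1<\lambda\le2$,
\[
\frac1{\sigma(\lambda)}\le C\rho(2L)\Big(U(L)+\frac1{\lambda-1}\Big).
\]
\end{prop}
\begin{proof}
Grow the cells of $\cR$ one after another, each by the base rule. Decompose according to the starting point $y$ of the current cell, and sum over the cell and its following gap. By (C1),
\[
\theta(e)\le\frac2U\sum_y\pi(P_y)s(P_y)\vartheta(e_y).
\]
Since $|e|\ge|P_y|$, inequalities \eqref{eq:T}, \eqref{eq:CS} and \eqref{eq:base} yield
\[
\frac1{\sigma(\lambda)}\le C\rho(2L)U\sum_P\pi(P)s(P)\lambda^{1-|P|}=\frac{C\rho(2L)U}{1-\E\lambda^{-X}} .
\]
By (C3) and the Paley--Zygmund inequality, $\P(X\ge U/2)\ge1/32$. The denominator is therefore at least $c\min\{1,(\lambda-1)U\}$.
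\end{proof}

\subsection{Passing to a larger scale}
Put $t_i=2^i\psi(2^i)U(2^i)$. For $K\ge1$, say that $i$ is \emph{$K$-regular} if $\psi(g)\le K\psi(g')$ for all integers $g,g'\in[2^i,2^{i+3}]$.

\begin{prop}\label{prop:gain}
Let $I$ be a finite set of $K$-regular indices with $2^i>4L$, and suppose that $J:=\sum_{i\in I}t_i\ge1$. For every $L'\ge2^{\max I+1}$,
\[
\rho(L')\le C_KJ^{-1/3}\rho(2L),
\]
where $C_K$ depends only on $K$.
\end{prop}
\begin{proof}
Write $V=U(L')\ge U$ and $q=J^{-2/3}$. Call a gap \emph{eligible} if its length lies in $[2^i,2^{i+1})$ for some $i\in I$.

\medskip\noindent\textbf{Step 1. The new rule.}
Divide the target set into cells, and group the cells into \emph{rounds} from left to right. A round begins with one cell, its \emph{head}. If the head is followed by an eligible gap $g$, then with probability $q$ the round also has a \emph{tail}. To define it, let $y$ be the right endpoint of that gap and choose $\tau$ uniformly in $[0,g]$. The tail consists of all cells that start in $[y,y+\tau]$. The next round begins with the next cell.

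The rounds are grown in order. A head is grown by the base rule. The cells of its tail are then grown from right to left, each by the mirror rule. Write the resulting flow as $\theta_{L'}=\theta^{\rm h}+\theta^{\rm t}$, according to whether the added point belongs to a head or to a tail.

\medskip\noindent\textbf{Step 2. Heads.}
Let $s_0(P)\le s(P)$ be the probability that $\max P$ starts a round. This too is unchanged by points to the right of $P$. After a head, the target either ends or has a gap followed by a remainder of total $\pi$-weight at most $V$. By (C1),
\[
\theta^{\rm h}(e)\le\Big(1+\frac{2V}U\Big)\sum_y\pi(P_y)s_0(P_y)\vartheta(e_y),
\]
and only terms with $\ell(P_y)\le L'$ are needed. By \eqref{eq:CS} and \eqref{eq:base},
\[
\sum_e\frac{\theta^{\rm h}(e)^2}{\pi(e)}\le C\rho(2L)UV^2\mathcal N,\qquad\mathcal N=\sum_{\ell(P)\le L'}\pi(P)s_0(P).
\]
Here $\mathcal N$ is the mean number of rounds of $\cR$ that start in $[0,L']$. The rounds of $\cR$ are i.i.d., and those counted by $\mathcal N$ lie in $[0,4L']$.

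If a set $B$ with $\ell(B)\le L$ is followed by an eligible gap $g$, a cell starting at $\min B$ must equal $B$. Thus a head is followed by a gap of length $g$ with probability at least $U\psi(g)$. The corresponding tail has on average at least $\E U(\tau)\ge U(g)/4$ points. By regularity, the mean number of points in a round is at least $qUJ/(4K)$. Wald's identity and $U(4L')\le4V$ give $\mathcal N\le16KV/(qUJ)$. Hence
\begin{equation}\label{eq:heads}
\sum_e\frac{\theta^{\rm h}(e)^2}{\pi(e)}\le\frac{C_K}{qJ}\,\rho(2L)V^3 .
\end{equation}

\noindent\textbf{Step 3. Tails.}
Suppose that $e=(A,x)$ is used while growing a cell $B$ of a tail, and let $z=\max B$. From left to right, the set $A$ consists of the completed part $P$ ending with the head, a gap of some length $a$, the part $D$ of $B$ grown so far, and the later cells of the tail. Put $Q=A\cap[z,\infty)$ and $e^z=(D,x)$. Then
\[
\pi(e)=\pi(P)\psi(a)\pi(e^z)\pi(Q).
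\]
If $g$ is the eligible gap of the round, then $g\le a\le3g$ and $\ell(Q)\le2a$. Since $a>2L\ge\ell(D)$, the pair $(e,z)$ determines $P,a,D$ and $Q$.

Let $\theta^{\rm t}(e,z)$ be the part of $\theta^{\rm t}(e)$ that comes from a given $z$. A target that contributes to it is specified by the cell $B$, the set $Y$ of its points in $[y,\min B]$, and whatever follows $Q$. These data determine $g=a-\ell(Y)-\ell(B)+\ell(D)$. The weight of the target up to $\max Q$ is $\pi(P)\psi(g)\pi(Y)\pi(B)\pi(Q)$. We bound the factors in turn.
\begin{itemize}
\item We have $\psi(g)\le K\psi(a)$, and the tail is created with conditional probability $q$.
\item The point $\min B$ must start a cell, which has probability $s(Y)$. By (C4), the sum of $\pi(Y)s(Y)$ is at most $2U(a)/U$.
\item Summing $\pi(B)$ times the probability that its mirror path uses $e^z$ gives at most $\tilde\vartheta(e^z)$.
\item If $z\ne\max A$ and $g_z$ is the gap after $z$ in $A$, the cell ends at $z$ with probability at most $b_z:=b(g_z)$. If $z=\max A$, put $b_z=1$.
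\item The tail must end at $\max Q$. The case in which the target also ends there contributes at most $1$. Otherwise a gap $g'$ follows. By (C1) and (C2), a cell ends at $\max Q$ with conditional probability at most $2b(g')$. The point $y+\tau$ must then fall between the start of that cell and the start of the next, which has probability at most $\min\{1,(2L+g')/g\}$. The product of these two bounds is at most $6\min(g',g)/g$, and the remainder of the target has weight at most $V$. By Lemma~\ref{lem:renewal}, the total is at most
\[
1+\frac{6Vm(g)}g\le\frac{13V}{U(g)}\le\frac{39V}{U(a)} .
\]
\end{itemize}
Multiplying these bounds, we obtain
\[
\frac{\theta^{\rm t}(e,z)}{\pi(e)}\le\frac{78KqV}{U}\;b_z\,\frac{\tilde\vartheta(e^z)}{\pi(e^z)} .
\]
For a fixed edge, $z$ ranges over $A\cap[x,x+2L]$. The intervals $(z,z+Lb_z]$ are disjoint and lie in $(x,x+3L]$, so $\sum_zb_z\le3$. By Cauchy--Schwarz,
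\[
\sum_e\frac{\theta^{\rm t}(e)^2}{\pi(e)}\le C_K\frac{q^2V^2}{U^2}\sum_{P,a,Q,e^z}\pi(P)\psi(a)\pi(Q)\,b_z\,\frac{\tilde\vartheta(e^z)^2}{\pi(e^z)} .
\]
The sum of $\pi(P)$ is at most $V$. By (C1), the sum of $\pi(Q)b_z$ is at most $1+2U(2a)/U\le5U(a)/U$. The gap $a$ lies in $\bigcup_{i\in I}[2^i,2^{i+3}]$, so the sum of $\psi(a)U(a)$ is at most $64KJ$. Using \eqref{eq:base} for the remaining sum, we get
\begin{equation}\label{eq:tails}
\sum_e\frac{\theta^{\rm t}(e)^2}{\pi(e)}\le C_K\,q^2J\,\rho(2L)V^3 .
\end{equation}
Since $q^2J=1/(qJ)=J^{-1/3}$, the proposition follows from \eqref{eq:heads} and \eqref{eq:tails}.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:infinite}]
\emph{Part 1.} By monotonicity of $\psi$ and Lemma~\ref{lem:renewal},
\[
\sum_{i\ge0}t_i\ge\tfrac12\sum_g\psi(g)U(g)=\infty.
\]
Take $K=128$. For every $i$ we have $t_{i+3}\le64t_i\,\psi(2^{i+3})/\psi(2^i)$. This is at most $64t_i$, and it is at most $t_i/2$ if $i$ is not $K$-regular. Therefore, for every $n$,
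\[
\sum_{i\le n}t_i\le t_0+t_1+t_2+\frac12\sum_{i\le n}t_i+64\sum_{i\text{ regular}}t_i ,
\]
and the last series must diverge. Proposition~\ref{prop:gain} with $L=1$ shows that $\rho(L')\to0$ as $L'\to\infty$. By Proposition~\ref{prop:convert},
\[
\liminf_{\lambda\downarrow1}\frac{\sigma(\lambda)}{\lambda-1}\ge\frac c{\rho(2L)}
\]
for every $L$. Let $L\to\infty$.

\emph{Part 2.} Here constants may depend on $\psi$. By the uniform convergence theorem for regularly varying functions, all large $i$ are $K$-regular for a fixed $K$. Karamata's theorem gives $m(g)\sim g^2\psi(g)/(\alpha(1-\alpha))$; see \citet[Chapter 1]{BGT} for both results. By Lemma~\ref{lem:renewal}, $\liminf_it_i\ge\alpha(1-\alpha)>0$.

Apply Proposition~\ref{prop:gain} with $I$ the first $h$ indices such that $2^i>4L$. If the integers $h$ and $L_0$ are large enough, we get
\[
\rho(2^{h+3}L)\le\tfrac12\rho(2L)\qquad\text{for all integers }L\ge L_0.
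\]
Thus $\rho(2L_k)\le2^{-k}$ for $L_k=2^{(h+2)k}L_0$. For $\lambda$ close to $1$, take the largest $k$ with $2L_k\le1/(\lambda-1)$. Since $U(L_k)\le2L_k$, Proposition~\ref{prop:convert} gives
\[
\sigma(\lambda)\ge c\,2^k(\lambda-1)\ge c'(\lambda-1)^{1-1/(h+2)}.
\]
The remaining values of $\lambda\le2$ are covered by \eqref{eq:GL}.
\end{proof}

\section{Proof of Theorem \ref{thm:power}}\label{sec:power}
We cut the line at random places, which divides a configuration into blocks. A birth or a death affects only one block, and the blocks have an exact product structure. This allows us to count blocks with a test function from a smaller scale, and to apply a logarithmic cutoff to the count. Each such step multiplies the scale by a constant and halves the energy.

For $t\in[0,1)$, cut each bond $\{y,y+1\}$ of $\Z$ independently with probability $1-t$. The \emph{blocks} of a set are its non-empty intersections with the resulting intervals. A gap of $\cR$ is cut with probability
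\[
p(t)=\sum_g\psi(g)(1-t^g),
\]
which decreases continuously from $1$ to $0$ as $t$ goes from $0$ to $1$. The blocks $B_1,B_2,\dots$ of $\cR$ are i.i.d.\ with law $\nu_t(B)=p(t)\pi(B)t^{\ell(B)}$.

Let $h$ be translation invariant with values in $[0,1]$ and $h(\emptyset)=0$. Let $Z(A)$ be the sum of $h$ over the blocks of $A$, and put $Z_k=h(B_1)+\dots+h(B_k)$.

\begin{lemma}\label{lem:cuts}
Let $\varphi$ be concave, non-decreasing and Lipschitz on $[0,\infty)$, with right derivative $\varphi'$. Let $f(A)=\E\varphi(Z(A))$, the expectation being over the cuts. Then
\[
\cE_1(f)\le\cE_1(h)\sum_{k\ge0}(k+1)\,\E\big[\varphi'(Z_k)^2\big].
\]
\end{lemma}
\begin{proof}
Use the same cuts for $A$ and $A\setminus x$. Let $B$ be the block of $A$ containing $x$, and let $Z'$ be the sum of $h$ over the other blocks. By concavity,
\[
|\varphi(Z(A))-\varphi(Z(A\setminus x))|\le\varphi'(Z')\,|h(B)-h(B\setminus x)|.
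\]
Square, apply Jensen's inequality, and sum over $A$ and $x$.

Each block $B$ contributes the weight $\pi(B)t^{\ell(B)}$, and summing over the length of a cut gap gives a factor $p(t)$. If there are $k$ other blocks, there are $k$ cut gaps. Their factors turn the weights of the other blocks into $\nu_t^{\otimes k}$. The distinguished block has $k+1$ possible positions, and its weight is at most $\pi(B)$.
\end{proof}

If $\int h\,d\nu_t\ge1/2$, Hoeffding's inequality gives
\begin{equation}\label{eq:hoeff}
\P(Z_k<k/4)\le e^{-k/8}.
\end{equation}

\begin{lemma}\label{lem:iterate}
There is an absolute integer $M\ge2$ with the following property. Define $u_j\in[0,1)$ by $p(u_j)=M^{-j}$. For every $j\ge0$ there is a translation invariant function $h_j$ with values in $[0,1]$ such that
\[
h_j(\emptyset)=0,\qquad\int h_j\,d\nu_{u_j}\ge\tfrac12,\qquad\cE_1(h_j)\le2^{-j}.
\]
\end{lemma}
\begin{proof}
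Take $h_0(A)=\mathbf 1\{A\neq\emptyset\}$. Let $n_0\ge3$ be an integer, let $M=16n_0$, and put
\[
\varphi(v)=\min\Big\{1,\frac{\log(1+v)}{\log(1+n_0)}\Big\}.
\]
Given $h_j$, let $h_{j+1}$ be the function $f$ of Lemma~\ref{lem:cuts} with $h=h_j$ and $t=u_j$. By \eqref{eq:hoeff}, the series in that lemma is at most
\[
\frac1{\log^2(1+n_0)}\sum_{k\ge0}(k+1)\Big(e^{-k/8}+\frac{\mathbf 1\{k<4n_0\}}{(1+k/4)^2}\Big)\le\frac C{\log(1+n_0)} .
\]
Fix $n_0$ so that this is at most $1/2$. Then $\cE_1(h_{j+1})\le2^{-j-1}$.

To check the integral, give $\cR$ two independent systems of cuts, with parameters $u_j$ and $u_{j+1}$. Call them fine and coarse. The first coarse block $A$ has law $\nu_{u_{j+1}}$ and is independent of the fine cuts. The mean number of gaps up to and including the one that ends the $4n_0$-th fine block is $4n_0/p(u_j)$. By Wald's identity, the probability that one of these gaps has a coarse cut is at most $4n_0p(u_{j+1})/p(u_j)=1/4$. If none does, then $Z(A)\ge Z_{4n_0}$. By \eqref{eq:hoeff}, $\varphi(Z(A))=1$ with probability at least $3/4-e^{-n_0/2}\ge1/2$.
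\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Fix $j\ge1$, use $h=h_j$ and $t=u_j$, and put $F(A)=\E(1-Z(A))^+$. Then $F(\emptyset)=1$. Lemma~\ref{lem:cuts} with $\varphi(v)=\min(v,1)$, together with \eqref{eq:hoeff}, gives $\cE_1(F)\le C2^{-j}$.

Let $n=32jM^j$, and let $A$ consist of the first $k+1$ points of $\cR$, where $k\ge n$. The number of cut gaps of $A$ is binomial with mean at least $32j$. By Chernoff's bound, it is less than $8j$ with probability at most $e^{-j}$. Otherwise $Z(A)\ge Z_{8j}$. Using \eqref{eq:hoeff} again,
\[
\sum_{|A|=k+1}\pi(A)F(A)^2\le2e^{-j}\qquad(k\ge n).
\]

Let $\chi(k)=\min\{1,(2-k/n)^+\}$ and $G(A)=F(A)\chi(|A|)$. This function is admissible in \eqref{eq:D}, and
\[
G(A)-G(A\setminus x)=\chi(|A|-1)\big(F(A)-F(A\setminus x)\big)+F(A)\big(\chi(|A|)-\chi(|A|-1)\big).
\]
The first term vanishes unless $|A|\le2n$, and the second vanishes unless $n<|A|\le2n$. For $1<\lambda\le1+1/n$ it follows that
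\[
\sigma(\lambda)\le2\lambda^{2n}\Big(\cE_1(F)+\frac1{n^2}\sum_{n<|A|\le2n}\pi(A)\,|A|\,F(A)^2\Big)\le C2^{-j}.
\]
Finally, $n\le32(2M)^j$. Taking the largest $j$ with $32(2M)^j\le1/(\lambda-1)$ proves the theorem with $\gamma=\log2/\log(2M)$. If there is no such $j\ge1$, the bound $\sigma(\lambda)\le1$ suffices.
\end{proof}

\end{document}
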